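\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\overline{\operatorname{M}}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[The cone of type A conformal blocks divisors]{The cone of type A conformal blocks divisors\\ is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giansiracusa and Gibney proved that the type $A$ conformal blocks divisors of level one on $\M_{0,n}$ span a finitely generated cone. We show that for $n\ge 19$ this fails for every other set of levels: the cone is not even closed. In particular, the cone of all type $A$ conformal blocks divisors is not finitely generated. The main step is a rigidity theorem, uniform in the rank and the level, which determines all type $A$ bundles on at least fourteen points whose divisor spans the hyperelliptic ray.
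\end{abstract}
\maketitle

\section{Introduction}
A simple complex Lie algebra, a level $\ell$, and $n$ dominant weights of level at most $\ell$ determine a vector bundle on $\M_{0,n}$ \cite{TUY}. Fakhruddin proved that these bundles are globally generated \cite{Fak}. Their first Chern classes, the \emph{conformal blocks divisors}, therefore form an infinite supply of base point free classes, and one would like to know whether finitely many of them generate the rest. Interest in this came first from the conjecture that $\M_{0,n}$ is a Mori dream space. That conjecture has been disproved \cite{CT}, but the question about conformal blocks has remained open; see \cite[\S1.1.5]{BGM}, \cite[\S8]{Hob} and \cite[\S3.1]{BF}. We answer it in type $A$.

\subsection{Finite generation}
Write $\CB(A,\ell)$ for the set of level $\ell$ conformal blocks divisors for $\sL_m$, with $m\ge2$ and the weights arbitrary. Giansiracusa and Gibney showed, using variation of GIT, that $\CB(A,1)$ spans a finitely generated cone \cite[Theorem 1.1]{GG}. Finite generation is also known for certain families of rank one bundles \cite{Kaz,Hob}, and for the closure of the level one cone in type $D$ \cite[\S5.2]{Fak}. Swinarski found a level two divisor outside the type $A$, level one cone (see \cite[\S3.1]{BF}). Our main result says that the theorem of Giansiracusa and Gibney extends to no other level.

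\begin{theorem}\label{thm:main}
Let $n\ge19$, and let $L$ be a nonempty set of positive integers. For the cone in $\operatorname{N}^1(\M_{0,n})_{\mathbb R}$ spanned by $\bigcup_{\ell\in L}\CB(A,\ell)$, the following are equivalent:
\begin{enumerate}
\item it is finitely generated;
\item it is closed;
\item $L=\{1\}$.
\end{enumerate}
In fact, for each $\ell\ge2$ the closure of the cone spanned by $\CB(A,\ell)$ contains classes that are not nonnegative combinations of type $A$ conformal blocks divisors of any levels.
\end{theorem}

We exhibit a face of the nef cone and three F-curves whose degrees $A,B,C$ satisfy $(A+B)^2\le AC$ for every type $A$ divisor in the face. The inequality is strict when $A\ne0$, yet at each level $\ell\ge2$ a whole arc of the conic $(A+B)^2=AC$ is reached in the limit. The use of constraints valid only on a face is familiar from the study of entropy cones \cite{KR}, and has recently been applied to linear rank cones \cite{LR}.

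\subsection{Rigidity}
The difficulty is that the rank, the level and the weights are all unbounded, and a divisor class usually remembers little about them \cite{GG,BGM}. We need a class that remembers a great deal. For even $n$, the level one $\sL_2$ divisor with all weights $\omega_1$ is proportional to the pullback of the Hodge class along the hyperelliptic map \cite{AGS}. It has degree zero on every F-curve with a part of even cardinality. This property turns out to determine the weights.

\begin{theorem}\label{thm:rigid}
Let $n\ge14$ be even. Suppose that a nonzero conformal blocks divisor for $\sL_m$ at level $\ell$ has degree zero on every F-curve with a part of even cardinality. Then $m$ is even and all $n$ weights are equal to $\ell\omega_{m/2}$.
\end{theorem}

The proof combines the description of conformal blocks by the highest root vector \cite{FSV,Bea} with Belkale's nonvanishing criterion in terms of unitary $\ell\times\ell$ matrices \cite{Bel22}.

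\subsection{Other Lie algebras}
Belkale and Fakhruddin ask whether every conformal blocks divisor lies in the type $A$ cone \cite[Question 3.4]{BF}. Theorem \ref{thm:main} has the following immediate consequence.

\begin{corollary}
For $n\ge19$, either the cone spanned by the conformal blocks divisors of all simple Lie algebras is not finitely generated, or the question of Belkale and Fakhruddin has a negative answer.
\end{corollary}

We do not settle finite generation for all Lie types together, nor whether the closure of the type $A$ cone is polyhedral; see Remark \ref{rem:limits}.

\bigskip

\emph{Organization of the paper:} In \S\ref{sec:prelim} we collect the facts about conformal blocks that we use, and show how to move an eigenvalue of a tuple of unitary matrices. Theorem \ref{thm:rigid} is proved in \S\ref{sec:rigid}, and Theorem \ref{thm:main} in \S\ref{sec:cone}.

\section{Conformal blocks and unitary matrices}\label{sec:prelim}
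This section assembles our tools. The main ones are the intersection formula (\ref{eq:bump}) and Lemma \ref{lem:step}, which produces new nonzero bundles from old ones.

\subsection{Setup}
Let $\mathfrak g=\sL_m$, with Borel subalgebra $\mathfrak b$, highest root $\theta$ and highest root vector $e$. For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible representation, $v_\lambda$ a highest weight vector, $\lambda^*$ the dual weight, and $|\lambda|=\langle\lambda,\theta^\vee\rangle$. A \emph{datum} of level $\ell$ is a tuple $\vec\lambda=(\lambda_1,\dots,\lambda_n)$ with all $|\lambda_i|\le\ell$. We write $\D=\D(\vec\lambda)$ for its divisor, and $\W=\W_\ell(\vec\lambda)$ for the dual of its globally generated bundle. For two points, $\W(\lambda,\mu^*)$ has rank one if $\lambda=\mu$ and rank zero otherwise. We use the following standard facts.

\begin{itemize}
\item[(W1)] $\W$ is a subbundle of the trivial bundle on $\M_{0,n}$ with fiber $(\bigotimes V_{\lambda_i}^*)^{\mathfrak g}$ \cite[Lemma 2.5]{Fak}. Hence $\D$ is nef, and it has degree zero on a connected curve exactly when this subspace is constant along the curve.
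\item[(W2)] Let $e_i$ denote $e$ acting on the $i$th factor. At distinct points $z_i\in\mathbb C$, the fiber $\W_z$ consists of the invariants killed by $T_z^{\ell+1}$, where $T_z=\sum z_ie_i$. For a datum $(\mu,\alpha,\beta)$, an equivariant map $\varphi:V_\mu\to V_\alpha^*\otimes V_\beta^*$ lies in $\W_\ell$ if and only if $e_\beta^{\ell-|\mu|+1}\varphi(v_\mu)=0$ \cite{FSV,Bea}. (We sometimes name a point by its weight.)
\item[(W3)] On the boundary divisor $I|I^c$ one has
$\W(\vec\lambda)=\bigoplus_\mu\W(\lambda_I,\mu^*)\boxtimes\W(\mu,\lambda_{I^c})$, embedded in the invariants by contracting the two new factors. A point of weight zero may be forgotten \cite{TUY}, \cite[Proposition 2.4]{Fak}. Dualizing all weights changes neither the rank nor $\D$ \cite{BGM}.
\end{itemize}

We call $\mu$ a \emph{label} of $I$ if its summand in (W3) is nonzero. A \emph{collapse} of $\vec\lambda$ along a partition $I_1,\dots,I_k$ is a datum $(\mu_1,\dots,\mu_k)$ of nonzero rank such that all $\W(\lambda_{I_j},\mu_j^*)$ are nonzero. A collapse of a collapse is again a collapse. Recall that F-curves are indexed by partitions into four nonempty parts, and span the curve classes \cite{Keel}. If the parts of an F-curve $F$ are unions of the $I_j$, then by (W3) the degree $\D\cdot F$ is a combination, with positive coefficients, of the degrees of all these collapses on the corresponding F-curve.

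\subsection{The degree of an invariant}
For $0\ne s\in(\bigotimes V_{\lambda_i}^*)^{\mathfrak g}$, let $\deg s$ be the total degree of the polynomial $t\mapsto\exp(\sum t_ie_i)s$.

\begin{lemma}\label{lem:deg}\leavevmode
\begin{enumerate}
\item[(a)] $\deg s\ge|\lambda_i|$ for all $i$.
\item[(b)] $\D=0$ if and only if all nonzero elements of all $\W_z$ have degree at most $\ell$. In particular, this bound holds when $n=3$.
\item[(c)] Nonzero elements $s\in\W_\ell(\vec\lambda)_z$ and $s'\in\W_{\ell'}(\vec\lambda')_z$ have a nonzero product $ss'\in\W_{\ell+\ell'}(\vec\lambda+\vec\lambda')_z$, of degree $\deg s+\deg s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), $s$ embeds $V_{\lambda_i}$ in the product of the other factors, and $e^{|\lambda_i|}\ne0$ on $V_{\lambda_i}$. For (b), by (W2) the invariants of degree at most $\ell$ are exactly those lying in every $\W_z$. For (c), $\bigoplus_{\vec\lambda}\bigotimes_iV_{\lambda_i}^*$ is the ring of sections of all line bundles on a product of flag varieties. It is a domain on which the $e_i$ act by derivations, so the claim follows from (W2).
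\end{proof}

\subsection{Angles}
A weight with $|\lambda|\le\ell$ is uniquely a sum $\omega_{c_1}+\dots+\omega_{c_\ell}$, with $0\le c_a<m$ and $\omega_0=0$. We call the $\ell$ numbers $x_a=c_a/m\in\frac1m\Z/\Z$ its \emph{angles}. Thus $|\lambda|$ is the number of nonzero angles, and dualizing negates the angles. We write $[y]$ for the weight all of whose angles equal $y$.

A \emph{solution} of $\vec\lambda$ is a tuple of unitary $\ell\times\ell$ matrices with $U_1\cdots U_n=1$, such that the eigenvalues of $U_i$ are the numbers $\exp(2\pi\sqrt{-1}x)$, with $x$ running over the angles of $\lambda_i$.

\begin{itemize}
\item[(W4)] $\W_\ell(\vec\lambda)\ne0$ if and only if $\vec\lambda$ has a solution \cite[Theorem 1.3.2 and its proof]{Bel22}. This rests on strange duality and quantum saturation \cite{Bel08}.
\item[(W5)] If $y_i\in\frac1m\Z/\Z$ and $\sum y_i=0$, then adding $y_i$ to all angles of $\lambda_i$ does not change the rank \cite{FS}. We call this operation a \emph{twist}.
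\end{itemize}

\begin{lemma}\label{lem:scalar}
Suppose that $(\kappa_1,\dots,\kappa_4)$ has nonzero rank, and that $\{1,2\}$ and $\{1,4\}$ have no nonzero labels. Then $\kappa_1=\kappa_3=[y]$ and $\kappa_2=\kappa_4=[-y]$ for some $y$.
\end{lemma}

\begin{proof}
Zero is a label of both sets, so $\kappa_1=\kappa_2^*=\kappa_3=\kappa_4^*$. If $\kappa_1$ has two different angles, there are diagonal matrices $U\ne U'$ with the angles of $\kappa_1$. The solutions $(U,U'^{-1},U'U^{-1})$ and $(UU'^{-1},U',U^{-1})$ then give a nonzero label of $\{1,2\}$, by (W4).
\end{proof}

\subsection{Degrees on F-curves}
Suppose that $R=\rk\W>0$. For a function $f$ of weights, denote its average over the labels of $I$ by
\[
\langle f\rangle_I=\frac1R\sum_\mu \rk\W(\lambda_I,\mu^*)\,\rk\W(\mu,\lambda_{I^c})\,f(\mu).
\]
Fakhruddin's formula \cite[Corollary 3.5]{Fak}, combined with (W3), reads
\begin{equation}\label{eq:fak}
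\D\cdot F_{I_1,I_2,I_3,I_4}=R\Big(\sum_{j=1}^4\langle h\rangle_{I_j}-\sum_{j=2}^4\langle h\rangle_{I_1\cup I_j}\Big),
\qquad h(\lambda)=\frac{(\lambda,\lambda+2\sum_j\omega_j)}{2(m+\ell)}.
\end{equation}
Let $q$ be the function of period one with $q(t)=|t|-t^2$ on $[-1,1]$. We have $(\omega_{mx},\omega_{my})=\frac m2(q(x)+q(y)-q(x-y))$ and $(\omega_{mx},2\sum_j\omega_j)=m^2q(x)$, so
\begin{equation}\label{eq:h}
h(\lambda)=\frac m2\sum_aq(x_a)-\frac m{2(m+\ell)}\sum_{a<b}q(x_a-x_b).
\end{equation}
The second sum is unchanged by a twist.

Write $F(X,Y,Z)$ for the F-curve whose parts are $X,Y,Z$ and the complement of their union. Suppose that two points $i,j\notin I$ have weights $[x],[y]$, with $x,y\ge0$ and $x+y\le1$. For $\tau\in[0,1]$ put
\begin{align*}
b_{x,y}(\tau)&=\tfrac12\big(q(\tau)+q(x)+q(y)+q(\tau-x-y)-q(\tau-x)-q(\tau-y)-q(x+y)\big)\\
&=\max\{0,\min\{\tau,\,x,\,y,\,x+y-\tau\}\}.
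\end{align*}
By (W5), adjoining $i$ or $j$ to $I$ merely twists its labels. So (\ref{eq:fak}) and (\ref{eq:h}) give
\begin{equation}\label{eq:bump}
\D\cdot F(I,i,j)=Rm\,\Big\langle\sum_a b_{x,y}(\tau_a)\Big\rangle_I,
\end{equation}
where $\tau_1,\dots,\tau_\ell\in[0,1)$ are the angles of the dual of the label. The graph of $b_{x,y}$ is a trapezoid of area $xy$ with corners over $\frac1m\Z$, whence
\begin{equation}\label{eq:area}
\sum_{c=0}^{m-1}b_{x,y}(c/m)=mxy.
\end{equation}

\subsection{Moving an eigenvalue}
We use the Mehta--Seshadri correspondence \cite{MS,Sim}. Solutions correspond to polystable parabolic bundles of parabolic degree zero on $\mathbb P^1$, whose parabolic weights are the angles taken in $[0,1)$. Irreducible solutions correspond to stable bundles. Semistable bundles of parabolic degree zero form an abelian category closed under extensions, and each of them yields a solution by passing to its associated graded.

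For a solution $E$, let $a^+(E)$ be the sum of all angles of all its matrices, taken in $[0,1)$. The underlying vector bundle has degree $-a^+(E)$. Let $a^-(E)$ be the same sum for the complex conjugate of $E$.

Let $\mu$ have angles $0$ and $x\ne0$, and let $\epsilon=\pm1$ be a sign with $x\ne\epsilon/m$. Define $\mu\{x,\epsilon\}$ by replacing one angle $0$ by $\epsilon/m$ and one angle $x$ by $x-\epsilon/m$. Then $|\mu\{x,\epsilon\}|=|\mu|+1$.

\begin{lemma}\label{lem:step}
With this notation, suppose that $(\mu,\lambda_1,\dots,\lambda_k)$ has a solution with an irreducible summand $E$ that has the angle $x$ at the point $\mu$. Assume that either
\begin{enumerate}
\item[(a)] $E$ also has the angle $0$ at that point, or
\item[(b)] it does not, the solution has a trivial summand, and $a^\epsilon(E)>\rk E$.
\end{enumerate}
Then $(\mu\{x,\epsilon\},\lambda_1,\dots,\lambda_k)$ has a solution.
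\end{lemma}

\begin{proof}
By conjugating we may take $\epsilon=1$, so that $2/m\le x<1$. Let $\mathcal E$ be the stable parabolic bundle of $E$. In case (a) put $\mathcal G=\mathcal E$. In case (b) we have $\chi(\mathcal E)=\rk E-a^+(E)<0$, so there is a nonsplit extension $0\to\mathcal E\to\mathcal G\to\mathcal O\to0$. We regard it as a parabolic extension in which $\mathcal O$ has all weights zero. Then $\mathcal G$ is semistable, and $\mathcal E$ is its only proper nonzero subbundle of parabolic degree zero. So in both cases each proper nonzero subbundle other than $\mathcal E$ has parabolic degree at most $-1/m$.

Refine the flag of $\mathcal G$ at the point $\mu$ to a full flag. Raise the last weight $0$ to $1/m$, and lower the first weight $x$ to $x-1/m$. The weights remain weakly increasing, and their sum is unchanged. The parabolic degree of any subbundle rises by at most $1/m$, and in case (b) that of $\mathcal E$ drops. Thus $\mathcal G$ is still semistable. Take the corresponding solution and add the unused summands.
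\end{proof}

\begin{lemma}\label{lem:three}
Let $E$ be an irreducible solution on three points with no zero angles, and let $x$ be one of its angles. There is a sign $\epsilon$ with $x\ne\epsilon/m$ and $a^\epsilon(E)>\rk E$.
\end{lemma}

\begin{proof}
We have $m\ge3$, since $(-1)^3\ne1$. The equality $a^+(E)+a^-(E)=3\rk E$ settles the case $x\ne\pm1/m$. By conjugating, it remains to show that $a^+(E)>\rk E$ when $x=1-1/m$. As all weights are positive, the underlying bundle has no line subbundle of nonnegative degree. If $a^+(E)\le\rk E$, it is therefore a sum of copies of $\mathcal O(-1)$. A subbundle $\mathcal O(-1)$ through a line of weight $x$ then has parabolic degree at least $-1+x+2/m>0$, contradicting semistability.
\end{proof}

\section{Rigidity of the hyperelliptic ray}\label{sec:rigid}
In this section we prove Theorem \ref{thm:rigid}.

\subsection{Setup}
Suppose that each point of a datum is declared even or odd, with an even number of odd points. Call a set of points even or odd according to the number of odd points in it.

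\begin{definition}
Such a datum is a \emph{parity datum} if it has nonzero rank and its divisor has degree zero on every F-curve with an even part.
\end{definition}

Collapses of parity data are parity data. A fiber of the map forgetting a point $i$ is equivalent to a sum of F-curves having $\{i\}$ as a part. So for a parity datum, \emph{$\W$ does not depend on the position of an even point}.

\begin{lemma}\label{lem:odd}
The divisor of a parity datum has the same degree on all F-curves with four odd parts. If the divisor is nonzero, this degree is positive.
\end{lemma}

\begin{proof}
Move an even proper subset $Y$ of one part to another part. Collapse to five points, one of them being $Y$. Every resulting divisor is pulled back along the map forgetting $Y$, and the two F-curves are sections of that map. So the degree is unchanged. Such moves connect any two partitions into four odd parts: they reduce three of the parts to single points, and exchange one of these with any other odd point in two steps. The last claim holds because F-curves span.
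\end{proof}

\subsection{The top nonzero power of $T_z$}
For $s\in\W(\lambda_I,\mu^*)_z$, let $S(s)\subseteq V_\mu$ be the smallest subspace such that
\[
T_z^\ell s\in\Big(\bigotimes_{i\in I}V_{\lambda_i}^*\Big)\otimes S(s).
\]
The span of $T_z^\ell s$ is stable under the diagonal action of $\mathfrak b$. Hence $S(s)$ and $eS(s)$ are $\mathfrak b$-stable, and each contains $v_\mu$ if it is nonzero.

\begin{lemma}\label{lem:support}
Let $(\lambda_I,\alpha,\beta)$ be a parity datum, with $|I|\ge2$, in which the point $\alpha$ is even. Let $s\in\W(\lambda_I,\mu^*)_z$ and $0\ne\varphi\in\W(\mu,\alpha,\beta)$, and put $S=S(s)$.
\begin{enumerate}
\item[(a)] $e_\alpha\varphi(S)=0$.
\item[(b)] If $S\ne0$, then $|\alpha|,|\beta|\le|\mu|$ and $\deg\varphi=|\mu|$.
\item[(c)] If $eS\ne0$, then $|\alpha|<|\mu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_*$ be the position of the point $\mu^*$. By (W3), $(1\otimes\varphi)s$ lies in the fiber of $\W(\lambda_I,\alpha,\beta)$ where $\alpha$ and $\beta$ have collided at $z_*$. Since $\alpha$ is even, it also lies in the fiber with $z_\beta=z_*$ and $z_\alpha=z_*+t$, for general $t$. It is thus killed by $(T+te_\alpha)^{\ell+1}$, where $T=\sum_{i\in I}z_ie_i+z_*(e_\alpha+e_\beta)$. The coefficient of $t$ gives $e_\alpha(1\otimes\varphi)T_z^\ell s=0$, which is (a).

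If $S\ne0$, then $w=\varphi(v_\mu)$ is killed by $e_\alpha$. As a highest weight vector it is also killed by $e_\alpha+e_\beta$, hence by $e_\beta$, and it has a nonzero component $v_{\alpha^*}\otimes\xi$ along the highest weight line of $V_\alpha^*$. Then $e\xi=0$, and $\theta^\vee$ acts on $\xi$ by $|\mu|-|\alpha|$. So this number is nonnegative, and symmetrically $|\beta|\le|\mu|$. Now (W2) at level $|\mu|$ shows $\varphi\in\W_{|\mu|}$, and Lemma \ref{lem:deg} gives (b).

If $eS\ne0$, write $v_\mu=ev$ with $v\in S$. By (a), $w=e_\beta\varphi(v)$. So $\xi$ lies in both the kernel and the image of $e$, and its $\theta^\vee$-weight is positive.
\end{proof}

Call a label $\nu$ of a three-element set $Q$ \emph{active} if $\D(\lambda_Q,\nu^*)\ne0$. In that case
\begin{equation}\label{eq:active}
eS(s)\ne0\quad\text{for some $z$ and some }s\in\W(\lambda_Q,\nu^*)_z.
\end{equation}
Indeed, suppose not, and differentiate $T_z^{\ell+1}s(z)=0$ with respect to $z_*$, for a local section $s(z)$. This gives $T_z^{\ell+1}\partial s/\partial z_*=0$, so $\W$ is constant on $\operatorname{M}_{0,4}$.

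\begin{lemma}\label{lem:iterate}
Let $\vec\lambda$ be a parity datum with $n\ge6$ points, all odd, and with $\D\ne0$. Every three-element set $Q$ has an active label $\nu$, and the collapse $(\nu,\lambda_{Q^c})$ has nonzero divisor.
\end{lemma}

\begin{proof}
An active label exists by Lemma \ref{lem:odd}. Choose $s$ as in (\ref{eq:active}), and put $S=S(s)$. Suppose that $\W(\nu,\lambda_{Q^c})$ is constant, and let $\varphi:V_\nu\to\bigotimes_{j\notin Q}V_{\lambda_j}^*$ be a nonzero element of it.

For $k\notin Q$, the set $Y=Q^c\setminus\{k\}$ is even. Since $\varphi$ also lies in the fibers where the points of $Y$ have collided, it is a sum of elements of the spaces $\W(\nu,\alpha,\lambda_k)$, for labels $\alpha$ of $Y$, composed with equivariant maps $V_\alpha^*\to\bigotimes_{j\in Y}V_{\lambda_j}^*$. By Lemma \ref{lem:support}(a), $\sum_{j\in Y}e_j$ kills $\varphi(S)$. Summing over $k$ gives $(n-4)\varphi(eS)=0$. This is impossible, since $\varphi$ is injective.
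\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
There are four steps. We first reduce to a datum in which certain labels of even sets all have the same level $r$. Next, we show that this forces solutions to split off a summand of rank $\ell-r$. We then identify this summand, and finally prove that $r=0$.

\subsubsection{Reduction to eight points}
Declare all points odd, and fix one of them. By Lemma \ref{lem:odd} we may collapse an odd set of the other points, keeping the divisor nonzero, and so assume that $n=14$. Apply Lemma \ref{lem:iterate} successively to three disjoint triples avoiding the fixed point. We obtain a parity datum $(\nu_1,\dots,\nu_8)$, numbered so that $\nu_1,\nu_5,\nu_7$ are the three active labels and $\nu_2$ is the weight of the fixed point. We must show that $\nu_2=[\frac12]$.

\begin{lemma}\label{lem:even}
Let $(\mu,\alpha,\beta)$ be a collapse of $\vec\nu$ along three even sets, the first of which contains $1$, $5$ or $7$. Then $|\alpha|,|\beta|\le|\mu|$, and every nonzero element of $\W(\mu,\alpha,\beta)$ has degree $|\mu|$.
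\end{lemma}

\begin{proof}
Write the first set as $\{i\}\sqcup Y$, where $\nu_i$ is the active label of a triple $Q$. By (W3) there are a weight $\gamma$ with $\W(\nu_Y,\gamma^*)\ne0$ and a nonzero $\psi\in\W(\nu_i,\gamma,\mu^*)$. Choose $s$ for $Q$ as in (\ref{eq:active}). The collapse $(\lambda_Q,\gamma,\mu^*)$ of $\vec\lambda$ is a parity datum in which $\mu^*$ is even. So $s'=(1\otimes\psi)s$ lies in its fiber when $z_\gamma=z_*$ and $z_{\mu^*}$ is general. The vector $T_z^\ell s'$ is polynomial in $z_{\mu^*}$, and is nonzero at $z_{\mu^*}=z_*$ because $\psi$ is injective. Hence $S(s')\ne0$ for general $z_{\mu^*}$. Now apply Lemma \ref{lem:support}(b) to $(\lambda_Q,\gamma,\alpha,\beta)$.
\end{proof}

Fix a collapse $(\mu^*,\alpha_1,\alpha_2)$ along $\{1,2,3,4\},\{5,6\},\{7,8\}$. Lemma \ref{lem:even} applies to each of the three sets. So the three weights have a common level $r$, and $\W_r(\mu,\alpha_1^*,\alpha_2^*)\ne0$. For the same reason,
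\begin{equation}\label{eq:nostep}
\W_\ell(\mu',\alpha_1^*,\alpha_2^*)\ne0\ \text{ and }\ \W_\ell(\mu',\nu_1,\dots,\nu_4)\ne0\quad\Longrightarrow\quad|\mu'|=r.
\end{equation}
From now on we work with the parity datum $\Lambda=(\mu,\nu_1,\dots,\nu_4)$, whose points we number $0,\dots,4$. Lemma \ref{lem:support}(c), applied to the triple with label $\nu_1$, with $\alpha=\mu$ and with $\beta$ a label of $\{2,3,4\}$ in $\Lambda$, gives
\begin{equation}\label{eq:strict}
r<|\nu_1|\le\ell.
\end{equation}
Put $c=\ell-r>0$.

\subsubsection{Splitting a solution}
If $r>0$, then by (W4) the datum $(\mu,\alpha_1^*,\alpha_2^*)$ has a solution of rank $r$, and this solution has no zero angles. Add $c$ trivial summands to it. For each nonzero angle $x$ of $\mu$, Lemmas \ref{lem:three} and \ref{lem:step}(b) provide a sign $\epsilon(x)$, with $x\ne\epsilon(x)/m$, such that $\W_\ell(\mu\{x,\epsilon(x)\},\alpha_1^*,\alpha_2^*)\ne0$. By (\ref{eq:nostep}),
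\begin{equation}\label{eq:forbid}
(\mu\{x,\epsilon(x)\},\nu_1,\dots,\nu_4)\text{ has no solution.}
\end{equation}

Now choose a solution of $\Lambda$. By (\ref{eq:forbid}) and Lemma \ref{lem:step}(a), no irreducible summand has both a zero and a nonzero angle at the point $0$. The solution is therefore a direct sum
\[
K\oplus G_1\oplus\dots\oplus G_p,
\]
where $K$ has rank $c$ and only zero angles at the point $0$, while each $G_j$ is irreducible and has no zero angle there. If $r=0$, this holds with $p=0$. Accordingly $\nu_i=\kappa_i+\nu_i'$, where $(\kappa_1,\dots,\kappa_4)$ has nonzero rank at level $c$, and $(\mu,\nu'_1,\dots,\nu_4')$ has nonzero rank at level $r$.

\subsubsection{The summand $K$}
Split $\{1,2,3,4\}$ into two pairs, and let $\beta$ be a label of the first pair for $\vec\kappa$. Choose a collapse $(\mu,\gamma,\gamma')$ of the level $r$ datum along the point $0$ and the two pairs. By Lemma \ref{lem:deg}(c), $(\mu,\beta+\gamma,\beta^*+\gamma')$ is a collapse of $\Lambda$. Multiplying nonzero elements of $\W_c(0,\beta,\beta^*)$ and $\W_r(\mu,\gamma,\gamma')$ gives an element for this collapse of degree at least $|\beta|+r$. By Lemma \ref{lem:even}, $\beta=0$.

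This holds for all three splittings, so Lemma \ref{lem:scalar} shows that all $\kappa_i$ equal $[y]$, with $2y=0$. Since $|\nu_1'|\le r$, (\ref{eq:strict}) excludes $y=0$. Hence $m$ is even, and the matrices of $K$ at the points $1,\dots,4$ equal $-1$. If $r=0$, then $\nu_2=[\frac12]$ and we are done.

\subsubsection{There are no other summands}
Suppose that $r>0$. Let $\rho=\rk G_1$, and let $\vec\delta=(\delta_0,\dots,\delta_4)$ be the level $\rho$ datum solved by $G_1$. Thus $|\delta_0|=\rho$. We show that $\D(\vec\delta)$ is both zero and nonzero.

We claim first that $\vec\delta$ is a parity datum. Up to renumbering, the only partition with an even part is $\{0\},\{1,2\},\{3\},\{4\}$. If a collapse of $\vec\delta$ along it had nonzero divisor, then some fiber would contain an element of degree greater than $\rho$. Multiply this element by a nonzero element of $\W_c(0,0,[\frac12],[\frac12])$ and, for each $j>1$, by a nonzero element for a collapse of the datum of $G_j$, all taken at the same point $z$. By Lemma \ref{lem:deg}(a), these factors have degrees at least $c$ and $\rk G_j$. We obtain an element of degree greater than $\ell$ for a collapse of $\Lambda$ along the same partition. This contradicts Lemma \ref{lem:deg}(b), and proves the claim.

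If $\D(\vec\delta)\ne0$, then by Lemma \ref{lem:odd} the set $\{1,2,3\}$ has an active label $\nu$ at level $\rho$. Lemma \ref{lem:support}(c) gives $|\nu|>|\delta_0|=\rho$, which is absurd. So $\D(\vec\delta)=0$.

Next, multiply the matrices at the points $1,\dots,4$ by $-1$. This twist makes $K$ trivial, and turns $G_1$ into an irreducible solution $E$ of a datum $\vec\eta$. Twists do not affect the existence of solutions. So (\ref{eq:forbid}) and Lemma \ref{lem:step}(b) give $a^{\epsilon(x)}(E)\le\rho$ for any angle $x$ of $\delta_0$. Dualizing $\vec\delta$ and $\vec\eta$ if necessary, we may assume that
\[
a_0+\dots+a_4\le\rho,\qquad a_0>0,
\]
where $a_i$ is the sum of the angles of $\eta_i$, taken in $[0,1)$.

For the datum $\vec\eta$, put $d(I)=\langle\sum_a\operatorname{dist}(x_a,\Z)\rangle_I$. The sum of the angles of a weight is $1/m$ times the number of boxes in its Young diagram, and a label of $I$ occurs in $\bigotimes_{i\in I}V_{\eta_i}$. Hence
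\begin{equation}\label{eq:boxes}
d(I)\le\sum_{i\in I}a_i.
\end{equation}
The data $\vec\delta$ and $\vec\eta$ have the same rank $R$. Their labels agree on even sets, and differ by the twist by $\frac12$ on odd sets. Since $q(x+\frac12)-q(x)=\frac14-\operatorname{dist}(x,\Z)$, formulas (\ref{eq:fak}) and (\ref{eq:h}) give
\begin{align*}
\big(\D(\vec\delta)-\D(\vec\eta)\big)\cdot F_{01,2,3,4}&=\tfrac12Rm\,\big(\rho-d(01)-d(2)-d(3)-d(4)\big),\\
\big(\D(\vec\delta)-\D(\vec\eta)\big)\cdot F_{0,12,3,4}&=\tfrac12Rm\,\big(d(03)+d(04)-d(3)-d(4)\big).
\end{align*}
The left sides are nonpositive, because $\D(\vec\delta)=0$ and $\D(\vec\eta)$ is nef. The first line and its permutations force equality in (\ref{eq:boxes}) for $I=\{i\}$ and $I=\{0,i\}$, where $1\le i\le4$. The second line then equals $Rma_0>0$, a contradiction.

So $r=0$, and Theorem \ref{thm:rigid} is proved. \qed

\section{Failure of finite generation}\label{sec:cone}
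In this section we prove Theorem \ref{thm:main}. We define a face of the nef cone of $\M_{0,19}$, use Theorem \ref{thm:rigid} to control all type $A$ divisors in it, and then pass to a limit.

\subsection{Setup}
Name the nineteen points
\[
1,\dots,11,\qquad p_1,p_2,p_3,p_4,\qquad u_1,u_2,v_1,v_2.
\]
Let $\Pi_1$ be the partition into the fourteen blocks
\[
\{1\},\dots,\{11\},\quad\{p_1,p_2,p_3,p_4\},\quad\{u_1,v_1\},\quad\{u_2,v_2\},
\]
and obtain $\Pi_2$ from it by exchanging $v_1$ and $v_2$. Let $\Phi$ be the face of the nef cone consisting of the classes of degree zero on
\begin{enumerate}
\item[(i)] each F-curve having a part that is a union of an even number of blocks of $\Pi_1$, or of an even number of blocks of $\Pi_2$;
\item[(ii)] $F(u_1,v_1,u_2)$ and $F(1,u_1,u_2)$;
\item[(iii)] $F(p_i,u_1,v_1)$ and $F(\{1,p_i\},u_1,v_1)$, for $i=1,\dots,4$.
\end{enumerate}
Put $P=\{p_1,p_2\}$, and for a divisor class $D$ set
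\[
A=D\cdot F(P,u_1,u_2),\qquad B=D\cdot F(P,u_1,v_1),\qquad C=D\cdot F(P,1,2).
\]

\subsection{A quadratic inequality}

\begin{proposition}\label{prop:ineq}
Every type $A$ conformal blocks divisor $\D\in\Phi$, of any level, satisfies either $A=B=0$ or $(A+B)^2<AC$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\D\cdot F(1,2,3)=0$.} We begin with an observation. Suppose that $\D$ has degree zero on $F(i,j,k)$, and on all F-curves having $\{i,j\}$ or $\{j,k\}$ as a part. Then it has degree zero on all F-curves having $\{i\}$ as a part.

To see this, fix a partition into five parts, and write $F[X,Y]$ for the F-curve obtained by merging two of them. For any four of the parts, $F[X_1,X_2]+F[X_3,X_4]$ is equivalent to $F[X_1,X_3]+F[X_2,X_4]$, since both are fibers of a forgetful map on $\M_{0,5}$. For the parts $i,j,k,X,Y$ this gives
\[
F[k,Y]+F[j,X]\equiv F[j,k]+F[X,Y].
\]
As $\D$ is nef and has degree zero on the right side, it has degree zero on every F-curve having both $\{i\}$ and $\{j\}$ as parts. For the parts $i,j,X,Y,Z$, the relation $F[j,X]+F[i,Y]\equiv F[i,j]+F[X,Y]$ then proves the observation.

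Applied to $(1,2,3)$, the observation shows that $\D$ is pulled back along the map forgetting the point $1$. By (i), $\D$ has degree zero on F-curves with a part $\{1,u_i,v_j\}$, and hence also on those with a part $\{u_i,v_j\}$. By (ii) the observation now applies to $(u_1,v_1,u_2)$, and gives $A=B=0$.

\smallskip
\emph{Case 2: $\D\cdot F(1,2,3)>0$.} We first determine the weights. Some collapse along $\Pi_1$ has nonzero divisor. By (i) and Theorem \ref{thm:rigid}, $m$ is even and the points $1,\dots,11$ have weight $[\frac12]$. By (\ref{eq:bump}), every collapse along $\Pi_1$ or $\Pi_2$ then has positive degree on $F(1,2,3)$. Theorem \ref{thm:rigid} applies to all of them, so $[\frac12]$ is the only label of each $\{u_i,v_j\}$.

It follows that zero is a label of $\{u_1,v_1,u_2,v_2\}$. So these four weights form a datum of nonzero rank, and each label of a pair in this datum is also a label in the original one. Twisting at $v_1$ and $v_2$ by $\frac12$ and applying Lemma \ref{lem:scalar}, we find
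\begin{equation}\label{eq:scalars}
\lambda_1=\dots=\lambda_{11}=[\tfrac12],\qquad\lambda_{u_1}=\lambda_{u_2}=[y],\qquad\lambda_{v_1}=\lambda_{v_2}=[\tfrac12-y].
\end{equation}
After dualizing we may assume that $0\le y\le\frac12$. By (ii) and (\ref{eq:bump}) we have $b_{y,y}(\frac12)=0$, so $y\le\frac14$. If $y=0$ then $A=B=0$, so assume that $y>0$. Then $b_{y,1/2-y}$ is positive on $(0,\frac12)$, and (iii) says that all angles of the $\lambda_{p_i}$ are $0$ or $\frac12$. In other words, each $\lambda_{p_i}$ is a multiple of $\omega_{m/2}$.

Next we determine the labels of $P$. By (W5), a label $\mu$ is counted in $\langle\,\cdot\,\rangle_P$ with multiplicity
\[
\rk\W(\lambda_{p_1},\lambda_{p_2},\mu^*)\cdot\rk\W(\mu,\lambda_{p_3},\lambda'_{p_4}),
\]
where $\lambda'_{p_4}$ is the twist of $\lambda_{p_4}$ by $\frac12$. Both factors are at most one, because a product of two rectangular Schur functions is multiplicity free \cite{Ste}. By (W4), each factor is nonzero exactly when the angles of $\mu$ are those of a product of two unitary involutions in the prescribed conjugacy classes.

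A pair of unitary involutions decomposes into summands of dimension one and two. Suppose that their $(-1)$-eigenspaces have dimensions $d$ and $d'$. The decomposition shows that the possible angles of their product are $|\ell-d-d'|$ zeros, $|d-d'|$ halves, and arbitrary pairs $\pm\tau$ with $0\le\tau\le\frac12$. A nonempty intersection of two such families is again a family of this form. So there are integers $k_0,k_1,k\ge0$ such that the labels of $P$ are exactly the weights whose angles are $k_0$ zeros, $k_1$ halves, and an arbitrary multiset of $k$ pairs $\pm j/m$ with $0\le j\le m/2$. Each label is counted once.

By symmetry, each value of $j$ occurs on average $w=k/(\frac m2+1)$ times. So each angle other than $0$ and $\frac12$ has average multiplicity $w$, and $\frac12$ has average multiplicity $k_1+2w$. The functions $b_{y,y}$ and $b_{y,1/2-y}$ vanish at $0$ and $\frac12$. From (\ref{eq:bump}) and (\ref{eq:area}) we obtain
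\begin{equation}\label{eq:ABC}
A=Rm^2w\,y^2,\quad B=Rm^2w\,y(\tfrac12-y),\quad C=\tfrac14Rm^2w+\tfrac12Rm(k_1+w).
\end{equation}
If $w=0$ then $A=B=0$. Otherwise $(A+B)^2=A\cdot\frac14Rm^2w<AC$.
\end{proof}

\subsection{Limit classes}

\begin{proposition}\label{prop:limit}
Let $\ell\ge2$. For each real $y\in(0,\frac14]$, the closure of the cone spanned by $\CB(A,\ell)\cap\Phi$ contains a class $D_y$ with
\[
(A,B,C)=\big(y^2,\ y(\tfrac12-y),\ \tfrac14\big).
\]
\end{proposition}

\begin{proof}
For even $m\ge4$, choose $y_m\in\frac1m\Z\cap(0,\frac14]$ with $y_m\to y$. Let $\D_m$ be the level $\ell$ divisor for $\sL_m$ with the weights (\ref{eq:scalars}) for $y_m$, together with
\[
\lambda_{p_1}=\lambda_{p_2}=\lambda_{p_3}=\omega_{m/2},\qquad\lambda_{p_4}=(\ell-1)\omega_{m/2}.
\]
Here $\lambda'_{p_4}=\omega_{m/2}$, so the description of the labels of $P$ above holds with $k_0=\ell-2$, $k_1=0$ and $k=1$. Thus $R=\frac m2+1$ and $Rw=1$.

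We check that $\D_m\in\Phi$. If $X$ is a union of an even number of blocks, then $X$ or its complement consists of points with weights $[x]$ whose values $x$ sum to zero. So the only label of $X$ is zero, which gives (i). Conditions (ii) and (iii) follow from (\ref{eq:bump}), because $b_{y_m,y_m}$ and $b_{y_m,1/2-y_m}$ vanish at $0$ and on $[\frac12,1]$.

By (\ref{eq:ABC}), the class $\D_m/m^2$ has
\[
(A,B,C)=\big(y_m^2,\ y_m(\tfrac12-y_m),\ \tfrac14+\tfrac1{2m}\big).
\]
Since $0\le h\le m\ell/8$, formula (\ref{eq:fak}) shows that its degree on every F-curve lies between $0$ and $\ell/2$. So these classes are bounded, and we take $D_y$ to be the limit of a subsequence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The implication (3)$\Rightarrow$(1) is \cite[Theorem 1.1]{GG}, and (1)$\Rightarrow$(2) is clear. The last assertion of the theorem implies (2)$\Rightarrow$(3), so it remains to prove that assertion.

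Let $n=19$, fix $y\in(0,\frac14]$, and consider the linear function
\[
H_y=A+4y^2C-4y(A+B).
\]
On nef classes $A+4y^2C\ge4y\sqrt{AC}$. By Proposition \ref{prop:ineq}, $H_y$ is therefore nonnegative on all type $A$ divisors in $\Phi$, and positive on those with $A>0$. The class $D_y$ of Proposition \ref{prop:limit} has $H_y=0$ and $A>0$. If it were a positive combination of type $A$ divisors, all of them would lie in the face $\Phi$, and one of them would have $A>0$. This would give $H_y(D_y)>0$, a contradiction.

For $n>19$, let $\pi:\M_{0,n}\to\M_{0,19}$ be the forgetful map. Adding zero weights shows that $\pi^*D_y$ lies in the closure of the level $\ell$ cone. Attaching a fixed pointed curve at one marked point defines a section of $\pi$. By (W3), this section pulls every type $A$ divisor back to a nonnegative combination of type $A$ divisors. So $\pi^*D_y$ is not in the type $A$ cone. \qed

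\begin{remark}
For $\ell\ge2$, the closure of the cone spanned by $\CB(A,\ell)\cap\Phi$ has uncountably many extremal rays. Indeed, its face $H_y=0$ contains $D_y$, and so has an extremal ray with $A>0$. On such a ray $A=4y^2C$, so different values of $y$ give different rays. The same holds when all levels are allowed.
\end{remark}

\begin{remark}\label{rem:limits}
Two questions are left open. First, a face of the closure of a cone can be larger than the closure of the corresponding face. So the previous remark does not show that the closure of the whole type $A$ cone fails to be polyhedral. Second, Lemmas \ref{lem:support}--\ref{lem:even} hold for every simple Lie algebra, but the rest of the proof of Theorem \ref{thm:rigid} relies on (W4), and hence on saturation in type $A$. We have not proved Proposition \ref{prop:ineq} in the other types.
\end{remark}

\end{document}
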